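\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\def\m{{\mathfrak m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\title[Local heights and backward limits]
{Local heights along orbits of self-morphisms via backward limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a finite surjective self-morphism of a smooth projective variety over a number field, and let $Y$ be a proper closed subscheme. Matsuzawa proved that the local heights of $Y$ along an orbit are negligible compared with an ample height, provided that $f$ is not too ramified along the periodic subvarieties meeting $Y$. His theorem is unconditional for $\dim Y=0$ and depends on Vojta's conjecture in general. We give a short proof of both cases, under a weaker ramification hypothesis. A compactness argument reduces the problem to one backward orbit and one linear recurrence sequence, and elementary estimates suffice for both.
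\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Varieties are taken to be irreducible and reduced over the ground field. As in \cite{mat23}, we call a variety \emph{nice} if it is smooth, projective and geometrically irreducible.

Throughout, $X$ is a nice variety over a number field $K$, $f\colon X\longrightarrow X$ is a finite surjective morphism, $h_H$ is a height attached to an ample divisor $H$, and $S$ is a finite set of places of $K$. The dynamical Lang--Siegel problem is the following.

\begin{que}\label{que}
Let $x\in X(K)$, and let $Y\subset X$ be a proper closed subscheme with local heights $\lambda_{Y,v}$. When is it true that
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\frac{\sum_{v\in S}\lambda_{Y,v}(f^n(x))}{h_H(f^n(x))}=0\ ?
\end{equation}
\end{que}

Silverman answered this for $\P^1$ by means of Roth's theorem \cite[Theorem E]{sil93}, and Yasufuku studied divisors on $\P^N$ by means of Vojta's conjecture \cite{yas}. For general $X$, Matsuzawa \cite{mat23} found a sufficient condition in terms of periodic subvarieties. He later treated rational maps, for generic orbits and $\dim Y=0$, along similar lines \cite{mat24}. For divisors, see \cite{mat24,hx} for partial results that do not need Vojta's conjecture.

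Our purpose is to give a simpler proof of the main theorems of \cite{mat23}. Their statements compare two growth rates, which we now recall.

\subsection{Arithmetic degrees}

\begin{defn}
The \emph{arithmetic degree} of $x\in X(K)$ is
\[
\alpha_f(x)=\lim_{n\to\infty}\max\{1,h_H(f^n(x))\}^{1/n}.
\]
Kawaguchi and Silverman \cite{ks} showed that this is well defined and depends only on $f$ and $x$.
\end{defn}

\subsection{Multiplicities and nilpotency indices}

\begin{defn}
Let $g\colon X\longrightarrow X$ be finite and surjective, and let $p\in X$ be a scheme point. The \emph{multiplicity} $e_g(p)$ is the length of the Artin local ring $\O_{X,p}/g^*\m_{g(p)}\O_{X,p}$. The \emph{nilpotency index} is
\[
\nu_g(p)=\min\{m\geq1\mid \m_p^m\subset g^*\m_{g(p)}\O_{X,p}\}.
\]
For an $f$-periodic subvariety $P$ with generic point $\eta$, put
\[
e_{f,+}(P)=\lim_{n\to\infty}e_{f^n}(\eta)^{1/n},\qquad
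\nu_{f,+}(P)=\inf_{r\geq1,\ f^r(P)=P}\nu_{f^r}(\eta)^{1/r}.
\]
\end{defn}

The invariant used in \cite{mat23} is $e_{f,+}$. The powers of the maximal ideal of an Artin local ring decrease strictly until they vanish. Hence $\nu_g\leq e_g$, and so
\begin{equation}\label{eq:nu-e}
\nu_{f,+}(P)\leq e_{f,+}(P).
\end{equation}

\subsection{Main theorems}

We consider the following condition on a point $x\in X(K)$ and a proper closed subscheme $Y\subset X$:
\begin{equation}\label{hyp}\tag{$*$}
\begin{gathered}
\alpha_f(x)>1,\quad\text{and}\quad \nu_{f,+}(P)<\alpha_f(x)\\
\text{for each $f$-periodic subvariety $P$ that meets $Y$.}
\end{gathered}
\end{equation}

\begin{thm}\label{thm:point}
If $\dim Y=0$ and \eqref{hyp} holds, then \eqref{eq:limit} holds.
\end{thm}

A sequence in $X$ is \emph{generic} if each proper closed subset of $X$ contains only finitely many of its terms.

\begin{thm}\label{thm:general}
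Let $Y$ have any dimension. Assume \eqref{hyp}, and assume Vojta's conjecture for blow ups of $X$. Let $\epsilon>0$.
\begin{enumerate}
\item The points $z\in O_f(x)\setminus Y$ with $\sum_{v\in S}\lambda_{Y,v}(z)\geq\epsilon h_H(z)$ are not Zariski dense in $X$. In particular, \eqref{eq:limit} holds when the orbit is generic.
\item Put $d=\liminf_{n}h_Y(f^n(x))/h_H(f^n(x))$. The points $z\in O_f(x)\setminus Y$ with $\sum_{v\notin S}\lambda_{Y,v}(z)\leq(d-\epsilon)h_H(z)$ are not Zariski dense in $X$.
\end{enumerate}
\end{thm}

\begin{rmk}
For $y\in X(K)$, the arithmetic distance $\delta_{X,v}(\,\cdot\,,y)$ is a local height of $Y=\{y\}$. So by \eqref{eq:nu-e}, Theorem \ref{thm:point} contains \cite[Theorem 1.11]{mat23}, and Theorem \ref{thm:general} contains \cite[Theorems 1.16 and 1.18]{mat23}. Example \ref{ex} shows that \eqref{hyp} is strictly weaker than the hypothesis made there.
\end{rmk}

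Here is the idea of the proof. Suppose that $\lambda_{Y,v}\geq\epsilon h_H$ at the points $f^{n_j}(x)$. Along a subsequence, the limits
\[
y_k=\lim_{j\to\infty}f^{n_j-k}(x)\in X(K_v),\qquad
u_k=\lim_{j\to\infty}\frac{h_H(f^{n_j-k}(x))}{h_H(f^{n_j}(x))}
\]
exist for all $k$. Roth's theorem, or Vojta's conjecture, applied near $y_k$ bounds $\nu_{f^k}(y_k)u_k$ away from zero. But $u_k$ is a linear recurrence sequence that decays at rate $\alpha_f(x)$ or faster, while the lower growth rate of $\nu_{f^k}(y_k)$ is at most $\nu_{f,+}(P)$ for some periodic $P$ through $y_0$. This contradicts \eqref{hyp}.

\begin{rmk}
The proof in \cite{mat23} bounds the multiplicities at all points of $(f^k)^{-1}(Y)$ simultaneously. This requires the chain rule and upper semicontinuity for $e_f$, and the theorems of Dinh, Favre and Gignac on backward asymptotic multiplicities \cite{dinh,fav,gig}. That proof also uses Sano's precise growth formula for heights \cite{sano}, the McKinnon--Roth form of Roth's theorem \cite{mr} and, for $\dim Y>0$, the restriction theorem for multiplier ideals.

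None of these results is used here. Besides the basic theory of heights, Theorem \ref{thm:point} needs only the classical theorem of Roth and the finite generation of $\Pic X$. Theorem \ref{thm:general} also needs resolution of singularities.
\end{rmk}

\begin{rmk}
Several ingredients have known sources. Pulling $Y$ back by a high iterate before applying a Diophantine inequality is the method of \cite{sil93,mat23}, and the use of flatness and of a log resolution in Section \ref{sec:general} follows \cite[Section 7]{mat23}. The density argument in Proposition \ref{prop:back} is that of Bell, Ghioca and Tucker \cite[Lemma 2.1, Proposition 3.3]{bgt}. The approximate recurrence for heights in Lemma \ref{lem:ratio} comes from \cite{ks}, and that lemma is a weak substitute for \cite{sano}. Lemma \ref{lem:izumi} is a classical Izumi-type inequality (cf.\ \cite[Proposition 9.5.13]{laz}), and we claim no novelty for its proof by differentiation. All these steps are proved below. Our contribution is the passage to the limit $(y_k,u_k)$ and the use of $\nu$ in place of $e$, which make these elementary facts sufficient.
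\end{rmk}

\noindent
{\bf Organization of the paper.}
Section \ref{sec:heights} collects what we need on local heights and Roth's theorem. Section \ref{sec:nil} estimates nilpotency indices along a backward orbit, and Section \ref{sec:limit} carries out the passage to the limit. Theorem \ref{thm:point} is proved in Section \ref{sec:point} and Theorem \ref{thm:general} in Section \ref{sec:general}.

\medskip
\noindent
{\bf Convention.}
\begin{itemize}
\item We write $O_f(x)=\{f^n(x)\mid n\geq0\}$. Subvarieties are closed and defined over $K$. A subvariety $P$ is $f$-periodic if $f^r(P)=P$ for some $r\geq1$.
\item $\I_W$ is the ideal sheaf of a closed subscheme $W$. Inverse images of subschemes are scheme theoretic.
\item A point $y\in X(K_v)$ has an underlying scheme point of $X$, which need not be closed. The symbols $\O_{X,y}$, $\m_y$, $\I_{W,y}$ and $\nu_g(y)$ refer to that scheme point.
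\item Finite surjective self-morphisms of $X$ are flat, since $X$ is smooth.
\end{itemize}

\section{Local heights and Diophantine approximation}\label{sec:heights}

We normalize the absolute values of $K$ as in \cite{bg}, so that the absolute Weil height of $b\in K$ is $h_{\P^1}(b)=\sum_v\log\max\{1,|b|_v\}$. Embed $X$ in $\P^N$ by a multiple of $H$, and put $h=1+h_{\P^N}|_X$. Then $h\geq1$, and $h$ differs from a positive multiple of $h_H$ by a bounded function. So we may use $h$ in place of $h_H$ when proving Theorem \ref{thm:point} and Theorem \ref{thm:general}(1).

We use the following standard properties of the local heights of a proper closed subscheme $W$ of a nice variety \cite{sil87}. They are stated for $K$-points outside $W$; on $W$ the heights are $+\infty$.
\begin{enumerate}
\item[(H1)] If $y$ is a $K_v$-point and $\varphi_1,\dots,\varphi_l$ generate $\I_{W,y}$, then we have $\lambda_{W,v}=-\log\max_i|\varphi_i|_v+O(1)$ in a $v$-adic neighborhood of $y$. In particular, $\lambda_{W,v}$ is bounded near each $K_v$-point outside $W$.
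\item[(H2)] Local heights are bounded below. Up to $O(1)$, they are additive on divisors and satisfy $\lambda_{W,v}\circ g=\lambda_{g^{-1}(W),v}$ for surjective morphisms $g$.
\item[(H3)] We have $h_W=\sum_v\lambda_{W,v}+O(1)$ and $\lambda_{W,v}\leq h_W+O(1)$. If $W$ is a divisor, then $h_W$ is its Weil height.
\end{enumerate}

\begin{thm}[Roth; see {\cite[Theorem 6.2.3]{bg}}]\label{roth}
Let $a\in K_v$ be algebraic over $K$. There is a constant $C$ such that $-\log|b-a|_v\leq 3h_{\P^1}(b)+C$ for all $b\in K$ with $b\neq a$.
\end{thm}

\begin{lem}\label{lem:roth}
Let $W\subset X$ be a closed subscheme of dimension zero, let $y\in W(K_v)$, and suppose that $\m_y^m\subset\I_{W,y}$. Then
\[
\lambda_{W,v}(z)\leq 3m\,h(z)+O(1)
\]
for $z\in X(K)\setminus W$ in a $v$-adic neighborhood of $y$.
\end{lem}

\begin{proof}
Let $t_1,\dots,t_N$ be the coordinates of a standard affine chart containing $y$. Each $a_i=t_i(y)$ is algebraic over $K$; let $q_i$ be its minimal polynomial. Then $q_i(t_i)\in\m_y$, so $q_i(t_i)^m\in\I_{W,y}$. Given $z$, choose $i$ with $t_i(z)\neq a_i$. Since $a_i$ is a simple root of $q_i$, (H1) gives
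\[
\lambda_{W,v}(z)\leq-m\log|t_i(z)-a_i|_v+O(1).
\]
Now apply Theorem \ref{roth} and the inequality $h_{\P^1}(t_i(z))\leq h(z)$.
\end{proof}

\section{Nilpotency indices}\label{sec:nil}

In this section, points are scheme points.

\begin{lem}\label{lem:nu}
Let $g,g'\colon X\longrightarrow X$ be finite and surjective.
\begin{enumerate}
\item For all $p\in X$, we have $\nu_g(p)\leq\deg g$ and $\nu_{g'\circ g}(p)\leq\nu_g(p)\,\nu_{g'}(g(p))$.
\item Let $P$ be a subvariety with generic point $\eta$ such that $g(P)=P$. Then $\nu_g\leq\nu_g(\eta)$ on a dense open subset of $P$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The fibers of $g$ have degree $\deg g$, so $\nu_g\leq e_g\leq\deg g$. With $a=\nu_g(p)$ and $b=\nu_{g'}(g(p))$, we have
\[
\m_p^{ab}\subset g^*(\m_{g(p)}^b)\O_{X,p}\subset(g'\circ g)^*\m_{g'(g(p))}\O_{X,p}.
\]

(2) Put $m=\nu_g(\eta)$ and $J_p=g^*\m_{g(p)}\O_{X,p}$. The inclusion $\I_P^m\subset\I_{g^{-1}(P)}$ holds at $\eta$, hence in a neighborhood of $\eta$. For $p\in P$ in this neighborhood, it gives $\I_{P,p}^m\subset J_p$, because $g(p)\in P$. In characteristic zero, $g|_P\colon P\longrightarrow P$ is unramified on a dense open set, and there $\m_p=\I_{P,p}+J_p$. Where both statements hold, $\m_p^m\subset\I_{P,p}^m+J_p=J_p$.
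\end{proof}

\begin{prop}\label{prop:back}
Let $p_0,p_1,\ldots\in X$ satisfy $f(p_{k+1})=p_k$. Then $p_0$ lies on an $f$-periodic subvariety $P$ such that
\[
\liminf_{k\to\infty}\nu_{f^k}(p_k)^{1/k}\leq\nu_{f,+}(P).
\]
\end{prop}

\begin{proof}
Call a closed set $Z$ \emph{frequent} if $\{k\mid p_k\in Z\}$ has positive upper density. The set $X$ is frequent, and every frequent set has a frequent irreducible component. So we can choose an irreducible $Q$ of least dimension among all frequent sets. Let $\delta>0$ be the upper density of $A=\{k\mid p_k\in Q\}$.

We first show that $Q$ is periodic. Put $A_t=\{k\in A\mid k-t\in A\}$, and take an integer $M>1/\delta$. The elements of $A\setminus(A_1\cup\dots\cup A_M)$ are more than $M$ apart, so they have upper density less than $\delta$. Hence $A_t$ has positive upper density for some $1\leq t\leq M$, which means that $Q\cap(f^t)^{-1}(Q)$ is frequent. By minimality this set equals $Q$. As $f$ is finite, we get $f^t(Q)=Q$.

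Let $s$ be the least period of $Q$. Choose $0\leq a<s$ such that infinitely many elements of $A$ are congruent to $a$ modulo $s$, and put $P=f^a(Q)$. Then $P$ has the same dimension and least period as $Q$. It contains $p_{si}$ for infinitely many $i$, and therefore, on applying powers of $f^s$, for all $i\geq0$.

Let $\eta$ be the generic point of $P$, and let $r\geq1$ satisfy $f^r(P)=P$. Then $s$ divides $r$, so every $p_{ri}$ lies in $P$. By Lemma \ref{lem:nu}(2), we have $\nu_{f^r}\leq\nu_{f^r}(\eta)$ on $P$ outside a closed set of smaller dimension. That set is not frequent, so it contains $p_{ri}$ for only $o(k)$ indices $i\leq k$. By Lemma \ref{lem:nu}(1),
\[
\nu_{f^{rk}}(p_{rk})\leq\prod_{i=1}^k\nu_{f^r}(p_{ri})\leq\nu_{f^r}(\eta)^k(\deg f^r)^{o(k)}.
\]
Take $rk$-th roots, let $k\to\infty$, and then take the infimum over $r$.
\end{proof}

\section{Backward limits of orbits}\label{sec:limit}

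From now on we fix $x\in X(K)$ with $\alpha=\alpha_f(x)>1$, and we write $x_n=f^n(x)$ and $h_n=h(x_n)$. Thus $h_n^{1/n}\to\alpha$. In particular, $h_n\to\infty$ and the $x_n$ are distinct.

\begin{lem}\label{lem:ratio}
Let $n_1<n_2<\cdots$ be such that $u_k=\lim_j h_{n_j-k}/h_{n_j}$ exists and is finite for each $k\geq0$. Then $\limsup_k u_k^{1/k}\leq1/\alpha$.
\end{lem}

\begin{proof}
By the Mordell--Weil and N\'eron--Severi theorems \cite[Chapter 6]{lang}, the group $\Pic X$ is finitely generated. So there is a monic $F\in\Z[T]$ with $F(f^*)H\sim0$. Let $T$ act on sequences by $Tb_n=b_{n+1}$. The functoriality of heights gives $F(T)h_n=O(1)$.

Factor $F=F_1F_2$ over $\C$ into monic polynomials, where the roots of $F_1$ have modulus $<\alpha$ and those of $F_2$ have modulus $\geq\alpha$. Choose $\gamma\in(1,\alpha)$ larger than the moduli of the roots of $F_1$. If $|\rho|<\gamma$ and $(T-\rho)b_n=O(\gamma^n)$, then summing a geometric series gives $b_n=O(\gamma^n)$. Removing the linear factors of $F_1$ one at a time, we obtain
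\[
F_2(T)h_n=O(\gamma^n).
\]
Write $F_2=\sum_{i=0}^l c_iT^i$, put $n=n_j-k$, and divide by $h_{n_j}$. Since $\gamma^{n_j}/h_{n_j}\to0$, we find in the limit that
\[
\sum_{i=0}^l c_iu_{k-i}=0\qquad(k\geq l).
\]
The characteristic roots of this linear recurrence are the reciprocals of the roots of $F_2$, so they have modulus at most $1/\alpha$.
\end{proof}

The next proposition is all the dynamics that the two theorems require.

\begin{prop}\label{prop:limit}
Assume \eqref{hyp}. Let $v$ be a place, let $\epsilon>0$, and let $n_1<n_2<\cdots$ satisfy
\begin{equation}\label{eq:bad}
x_{n_j}\notin Y,\qquad\lambda_{Y,v}(x_{n_j})\geq\epsilon h_{n_j}.
\end{equation}
After passing to a subsequence, the limits
\[
y_k=\lim_{j\to\infty}x_{n_j-k}\in X(K_v),\qquad u_k=\lim_{j\to\infty}h_{n_j-k}/h_{n_j}\in[0,\infty)
\]
exist for all $k\geq0$. They satisfy $f^k(y_k)=y_0\in Y(K_v)$ and
\begin{equation}\label{eq:inf}
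\inf_{k\geq0}\ \nu_{f^k}(y_k)\,u_k=0.
\end{equation}
\end{prop}

\begin{proof}
Since $f^*H$ is ample, $h\leq C\,h\circ f$ for some constant $C$. Thus the pairs $(x_{n_j-k},\,h_{n_j-k}/h_{n_j})$ lie in the compact metrizable space $X(K_v)\times[0,C^k]$, and a diagonal argument gives the subsequence. By continuity, $f(y_{k+1})=y_k$. As $\lambda_{Y,v}(x_{n_j})\to\infty$, (H1) shows that $y_0\in Y(K_v)$.

Apply Proposition \ref{prop:back} to the scheme points underlying the $y_k$. The resulting periodic subvariety $P$ meets $Y$. Therefore Lemma \ref{lem:ratio} and \eqref{hyp} give
\[
\liminf_{k\to\infty}\bigl(\nu_{f^k}(y_k)u_k\bigr)^{1/k}\leq\nu_{f,+}(P)/\alpha<1.\qedhere
\]
\end{proof}

\section{Local heights of zero-dimensional subschemes}\label{sec:point}

\begin{proof}[Proof of Theorem \ref{thm:point}]
Only finitely many $x_n$ lie in $Y$, and local heights are bounded below. So if \eqref{eq:limit} fails, then \eqref{eq:bad} holds for some $v\in S$, some $\epsilon>0$ and some sequence $(n_j)$. Take $y_k$ and $u_k$ as in Proposition \ref{prop:limit}. As $\dim Y=0$, there is $s\geq1$ with $\m_{y_0}^s\subset\I_{Y,y_0}$.

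Fix $k$, and put $W=(f^k)^{-1}(Y)$ and $\nu=\nu_{f^k}(y_k)$. Then $\dim W=0$ and
\[
\m_{y_k}^{s\nu}\subset(f^k)^*(\m_{y_0}^s)\O_{X,y_k}\subset\I_{W,y_k}.
\]
By (H2) and Lemma \ref{lem:roth}, as $j\to\infty$ we have
\[
\epsilon h_{n_j}\leq\lambda_{W,v}(x_{n_j-k})+O(1)\leq3s\nu\,h_{n_j-k}+O(1).
\]
Dividing by $h_{n_j}$ and passing to the limit gives $\epsilon\leq3s\,\nu_{f^k}(y_k)u_k$. This holds for every $k$, contrary to \eqref{eq:inf}.
\end{proof}

\begin{ex}\label{ex}
Let $f\colon\P^2\longrightarrow\P^2$ be the morphism extending
\[
\A^2\longrightarrow\A^2;\quad(a,b)\mapsto(a^2+a^3,\ b^2+b^3),
\]
and let $y=(0,0)$. Every $x$ with infinite orbit has $\alpha_f(x)=3$. In $\O_{\P^2,y}$, the pull-back of $\m_y$ by $f^n$ generates the ideal $(a^{2^n},b^{2^n})$. So $e_{f^n}(y)=4^n$ and $\nu_{f^n}(y)=2^{n+1}-1$, whence
\[
\nu_{f,+}(\{y\})=2<\alpha_f(x)<4=e_{f,+}(\{y\}).
\]
The Jacobian $ab(2+3a)(2+3b)$ is square-free, so $f$ has ramification index at most $2$ along every curve in $\A^2$. Hence $\nu_{f,+}(P)\leq2$ for all periodic curves $P$ through $y$. Finally $\nu_{f,+}(\P^2)=1$. Thus $Y=\{y\}$ satisfies \eqref{hyp}, but not the hypothesis of \cite[Theorem 1.11]{mat23}.
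\end{ex}

\section{Local heights of arbitrary subschemes}\label{sec:general}

To prove Theorem \ref{thm:general}, we need only a replacement for Lemma \ref{lem:roth}.

\subsection{Vanishing orders on blow ups}

\begin{lem}\label{lem:izumi}
Let $\mu\colon X'\longrightarrow X$ be a birational morphism of nice varieties, and let $R=K_{X'/X}$ be the effective divisor defined by its Jacobian. Let $p\in X$ be a scheme point and $\varphi\in\O_{X,p}\setminus\m_p^m$. For each prime divisor $E\subset X'$ with $p\in\mu(E)$, we have
\[
\ord_E\varphi\leq m(1+\ord_ER).
\]
\end{lem}

\begin{proof}
Since $p\in\mu(E)$, we have $\O_{X,p}\subset\O_{X',E}$. Let $\tau$ be a uniformizer of $\O_{X',E}$, and put $r=\ord_ER$. By Cramer's rule, $\tau^r\Omega_{X'/K}\subset\mu^*\Omega_{X/K}$ at the generic point of $E$. So for any $K$-derivation $\partial$ of $\O_{X,p}$, extended to the function field, $\tau^r\partial$ preserves $\O_{X',E}$. The Leibniz rule then gives
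\begin{equation}\label{eq:der}
\ord_E(\partial\psi)\geq\ord_E\psi-(1+r)\qquad(\psi\in\O_{X,p}).
\end{equation}

Let $t_1,\dots,t_c$ be a regular system of parameters at $p$. In characteristic zero the $dt_i$ are part of a basis of $\Omega_{X/K,p}$, so there are $K$-derivations $\partial_i$ of $\O_{X,p}$ with $\partial_it_j=\delta_{ij}$. Let $l<m$ be the order of $\varphi$ at $p$. Write $\varphi=\sum_{|I|=l}b_It^I$ with $b_I\in\O_{X,p}$, and choose a multi-index $I$ for which $b_I$ is a unit. Then $\partial^I\varphi\equiv I!\,b_I \pmod{\m_p}$, so $\partial^I\varphi$ is a unit. Applying \eqref{eq:der} $l$ times gives $0\geq\ord_E\varphi-l(1+r)$.
\end{proof}

\subsection{A consequence of Vojta's conjecture}

We assume the following case of \cite[Conjecture 3.4.3]{vojta}, for the varieties $X'$ obtained from $X$ by successive blow ups along smooth centers.

\begin{conj}[Vojta]\label{conj}
Let $D$ be a simple normal crossing divisor on $X'$, let $B$ be a big divisor, and let $v$ be a place of $K$. Then
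\[
\lambda_{D,v}\leq h_B-h_{K_{X'}}+O(1)
\]
on the $K$-points outside some proper closed subset of $X'$.
\end{conj}

Fix $c_X>0$ such that $h-h_{K_X}\leq c_Xh$ on $X(K)$.

\begin{prop}\label{prop:vojta}
Assume Conjecture \ref{conj}. Let $(z_j)$ be a generic sequence in $X(K)$ converging to $y\in X(K_v)$. Let $W\subset X$ be a proper closed subscheme with $\I_{W,y}\not\subset\m_y^m$. Then, as $j\to\infty$,
\[
\lambda_{W,v}(z_j)\leq c_Xm\,h(z_j)+O(1).
\]
\end{prop}

\begin{proof}
By Hironaka's theorem \cite{hir}, there is a composite $\mu\colon X'\longrightarrow X$ of blow ups along smooth centers such that $\mu^{-1}(W)$ is a divisor whose support $D$ has simple normal crossings. Put $R=K_{X'/X}$. Let $G$ be the part of $\mu^{-1}(W)$ formed by the components whose images do not contain $y$. Lemma \ref{lem:izumi}, applied to an element of $\I_{W,y}\setminus\m_y^m$, gives
\[
\mu^{-1}(W)\leq m(D+R)+G.
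\]

For large $j$, the point $z_j$ lifts to $z_j'\in X'(K)$, and the sequence $(z_j')$ is generic. Its accumulation points in the compact space $X'(K_v)$ lie over $y$, hence outside $G$. So $\lambda_{G,v}(z_j')=O(1)$ by (H1). Using (H2), (H3) and Conjecture \ref{conj} with $h_B=h\circ\mu$, we get
\begin{align*}
\lambda_{W,v}(z_j)&\leq m(\lambda_{D,v}+\lambda_{R,v})(z_j')+O(1)\\
&\leq m(h\circ\mu-h_{K_{X'}}+h_R)(z_j')+O(1)\\
&=m(h-h_{K_X})(z_j)+O(1),
\end{align*}
where the last line follows from $K_{X'}\sim\mu^*K_X+R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

\begin{proof}[Proof of (1)]
Suppose that the points in question are dense. Since $X$ has only countably many closed subsets, we can choose among them a generic sequence $(x_{n_j})$ with $n_j$ increasing. After passing to a subsequence and decreasing $\epsilon$, we may assume that \eqref{eq:bad} holds for one $v\in S$. Take $y_k$ and $u_k$ as in Proposition \ref{prop:limit}. As $\I_{Y,y_0}\neq0$, there is $s\geq1$ with $\I_{Y,y_0}\not\subset\m_{y_0}^s$.

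Fix $k$, and put $W=(f^k)^{-1}(Y)$ and $\nu=\nu_{f^k}(y_k)$. The homomorphism $(f^k)^*\colon\O_{X,y_0}\longrightarrow\O_{X,y_k}$ is faithfully flat, so $\I_{W,y_k}$ is not contained in $(f^k)^*(\m_{y_0}^s)\O_{X,y_k}$. The latter ideal contains $\m_{y_k}^{s\nu}$, and hence
\[
\I_{W,y_k}\not\subset\m_{y_k}^{s\nu}.
\]
The sequence $(x_{n_j-k})_j$ is generic, because $f^k$ maps proper closed subsets to proper closed subsets. By (H2) and Proposition \ref{prop:vojta}, as $j\to\infty$ we have
\[
\epsilon h_{n_j}\leq\lambda_{W,v}(x_{n_j-k})+O(1)\leq c_Xs\nu\,h_{n_j-k}+O(1).
\]
Thus $\epsilon\leq c_Xs\,\nu_{f^k}(y_k)u_k$ for every $k$, contrary to \eqref{eq:inf}.

A subset of a generic orbit that is not dense is finite. Since $\epsilon$ is arbitrary and local heights are bounded below, \eqref{eq:limit} follows for generic orbits.
\end{proof}

\begin{proof}[Proof of (2)]
We may assume that $O_f(x)\setminus Y$ is infinite. By (H3) and the definition of $d$, all but finitely many of the points $z$ in question satisfy
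\[
\sum_{v\in S}\lambda_{Y,v}(z)\geq h_Y(z)-(d-\epsilon)h_H(z)-O(1)\geq\frac{\epsilon}{2}\,h_H(z).
\]
By (1), they are not dense.
\end{proof}

\end{document}
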